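\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Hua-Harmonic Bergman Projection on Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the projection problem for weighted Bergman spaces of
Hua-harmonic functions on irreducible bounded symmetric domains of tube
type and rank at least two: such a space is the range of a bounded
projection on $L^p_\alpha$ if and only if $p=2$.
Thus for $p\neq2$ every weighted Bergman projection is unbounded and the
usual duality fails.
We obtain two-sided estimates for the Poisson integrals of plane waves and
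combine them with a Besicovitch construction.
We also show that, on every irreducible domain of rank at least two, the
Bergman projections onto the kernel of the Laplace-Beltrami operator are
unbounded for $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{SI}

Our reference for Jordan algebras and symmetric domains is the book
\cite{FK}.
Let $D\subset\mathbb C^n$ be an irreducible bounded symmetric domain in its
standard circular realization.
Denote its rank by $r$, its characteristic multiplicities by $a$ and $b$,
and its genus by $g=a(r-1)+b+2$.
The Bergman kernel of $D$ is a multiple of $h(z,w)^{-g}$, where $h$ is the
generic norm.
The domain is of \textit{tube type} if $b=0$.
The domains of tube type are the Lie balls, the balls of square matrices, of
symmetric matrices and of skew-symmetric matrices of even order, and the
exceptional domain of dimension $27$.

Let $S$ be the Shilov boundary of $D$ and $\sigma$ its rotation invariant
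probability measure.
The Poisson-Szeg\H o integral of a function, or of a hyperfunction, $f$ on $S$ is
$$\int_S\biggl(\frac{h(z,z)}{|h(z,\zeta)|^2}\biggr)^{n/r}f(\zeta)\,d\sigma(\zeta)
\qquad(z\in D).$$
It is annihilated by the Laplace-Beltrami operator $\widetilde\Delta$ of the
Bergman metric.
If $D$ is of tube type, then by a theorem of Johnson and Kor\'anyi
\cite{JK} the Poisson-Szeg\H o integrals of hyperfunctions are exactly the
solutions of an invariant system of second order equations, the Hua system.
These functions are called \textit{Hua-harmonic}.
On the remaining domains that system leads only to pluriharmonic functions
(see \cite{Bu}), so tube type is the natural setting.
For $r=1$ we get the harmonic functions on the disc, for which the
questions below have classical answers.
We therefore assume throughout that $r\geq2$.

For $\alpha>-1$, let $\nu_\alpha$ be the probability measure on $D$
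proportional to $h(z,z)^\alpha\,dz$.
For $1\leq p<\infty$ we write $L^p_\alpha=L^p(D,d\nu_\alpha)$, with norm
$\|\cdot\|_{p,\alpha}$.
The Hua-harmonic weighted Bergman space is
$$\mathcal B^p_\alpha=\{f\in L^p_\alpha\,:\,f\text{ is Hua-harmonic}\}.$$
Since $\widetilde\Delta$ is elliptic, this is a closed subspace on which point
evaluations are bounded.
The Bergman projection $P_\beta$ is the orthogonal projection of
$L^2_\beta$ onto $\mathcal B^2_\beta$.
We say that it is bounded on $L^p_\alpha$ if
$\|P_\beta f\|_{p,\alpha}\leq C\|f\|_{p,\alpha}$ for all bounded measurable $f$.

The projection problem asks for which $p$ and $\alpha$ some $P_\beta$, or any
other operator, projects $L^p_\alpha$ boundedly onto $\mathcal B^p_\alpha$.
Our main result answers it completely.

\begin{theorem}\label{Tmain}
Let $D$ be of tube type with $r\geq2$, and let $1\leq p<\infty$ and
$\alpha>-1$.
There exists a bounded projection of $L^p_\alpha$ onto $\mathcal B^p_\alpha$
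if and only if $p=2$.
In particular, if $p\neq2$, then $P_\beta$ is unbounded on $L^p_\alpha$ for
every $\beta>-1$.
\end{theorem}

This is very different from what happens in rank one.
For holomorphic functions on the ball, $P_\beta$ is bounded on $L^p_\alpha$
exactly when $\alpha+1<p(\beta+1)$, a result that goes back to Forelli and
Rudin \cite{FR}.
The same criterion holds for invariant harmonic functions on the real
hyperbolic ball (see \cite{Ur} and the references given there).
Bergman kernels of invariant harmonic functions on the complex ball are
studied in \cite{EY}.
We know of no earlier result on the projection problem for Hua-harmonic
functions in higher rank.

The closest earlier work concerns \textit{holomorphic} functions in higher
rank.
There the Bergman projection is bounded for $p$ in an interval around $2$,
though not for all $p$ (see \cite{BB} and \cite{BGN}).
On the other hand the Cauchy-Szeg\H o projection on $L^p(S)$ is bounded only
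for $p=2$ (see \cite{BB} and \cite{BG}).
This is a consequence of Fefferman's argument for the ball multiplier
\cite{Fe}, and it reflects the jump of a Fourier multiplier across the
boundary of a cone.
Theorem \ref{Tmain} shows that Hua-harmonic Bergman spaces admit no interval
of boundedness, and that no choice of weight or of projection can produce one.
We also use Fefferman's combination of square functions with Besicovitch
sets, but for a different reason.
We work at frequencies far away from the boundary of the cone, where all
multipliers are smooth, and the tubes lie in the imaginary part of the
variable.

To explain this, we realize $D$ as the tube $V+i\Omega$ over a symmetric cone
$\Omega$ in a Jordan algebra $V$ with unit $e$.
Let $u_\xi$ be the Poisson-Szeg\H o integral of the plane wave
$e^{i\langle\xi,x\rangle}$.
We take the indefinite frequency $\xi=N(e-2c_0)$, where $c_0$ is a
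primitive idempotent and $N$ is large.
The size of $u_\xi$ is as follows.

\begin{theorem}\label{TIntegral}
Let $D$ be of tube type with $r\geq2$, and let $1\leq p<\infty$ and $\alpha>-1$.
Set $\kappa=\alpha+1+a(r-2)/2$.
For all $N\geq4$,
$$\|u_\xi\|^p_{p,\alpha}\sim\begin{cases}
N^{-r\kappa-1},&\text{if $n>3$};\\
N^{-r\kappa-1}\log N,&\text{if $n=3$}.
\end{cases}$$
\end{theorem}

What we really need is the location of this mass, which the proof provides.
When $n>3$, it is spread evenly over a $1/N$-neighborhood of a hypersurface
in the manifold of primitive idempotents.
Moreover the coefficient of $u_\xi$ in an arbitrary Hua-harmonic function can be
read off from any sector of that neighborhood.
Small rotations of $\xi$ can be chosen so that the neighborhoods overlap
heavily in one sector and are disjoint in another, and this is incompatible
with a bounded projection when $p\neq2$.
The Lie ball of dimension $3$ has no such sectors and needs a separate, simpler
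argument.

Theorem \ref{Tmain} excludes atomic decompositions of the kind introduced in
\cite{CR}, whenever the coefficient map extends boundedly from
$\mathcal B^p_\alpha$ to $L^p_\alpha$.
It also settles the question of duality.

\begin{corollary}\label{CDual}
Let $D$ be of tube type with $r\geq2$, and let $\alpha>-1$, $1<p<\infty$ and
$1/p+1/q=1$.
The pairing $\int_Df_1\overline{f_2}\,d\nu_\alpha$ identifies the dual of
$\mathcal B^p_\alpha$ with $\mathcal B^q_\alpha$ if and only if $p=2$.
\end{corollary}

Lastly we turn to the larger spaces
$$\mathcal A^p_\alpha=\{f\in L^p_\alpha\,:\,\widetilde\Delta f=0\},$$
which make sense on every domain.
Let $\widetilde P_\beta$ be the orthogonal projection of $L^2_\beta$ onto
$\mathcal A^2_\beta$.

\begin{theorem}\label{TLB}
Let $D$ be any irreducible bounded symmetric domain with $r\geq2$, and let
$\alpha,\beta>-1$.
If $1\leq p<\infty$ and $p\neq2$, then $\widetilde P_\beta$ is unbounded on
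$L^p_\alpha$.
\end{theorem}

Here the obstruction is visible already on radial functions, somewhat as in
Dostani\'c's theorem on exponential weights in the disc \cite{Do}.
We do not decide whether $\mathcal A^p_\alpha$ admits some other bounded
projection, and we do not treat $P_\beta$ or $\widetilde P_\beta$ on
$L^2_\alpha$ with $\alpha\neq\beta$.

The plan of the paper is as follows.
Section \ref{SP} collects the facts we need about Jordan algebras and
spherical functions, together with a Besicovitch construction.
In Section \ref{SC} we define the coefficient of a plane wave and estimate it.
In Section \ref{SW} we locate the mass of $u_\xi$ and prove
Theorem \ref{TIntegral}.
Theorem \ref{Tmain} and its corollary are proved in Section \ref{SProj}, and
Theorem \ref{TLB} in Section \ref{SLB}.

\section{Preliminaries}\label{SP}

\subsection{Notation}

We write $X\lesssim Y$ if $X\leq CY$ with a positive constant $C$, and
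$X\sim Y$ if $X\lesssim Y\lesssim X$.
Unless we say otherwise, constants depend only on $D$, $p$, the weights and the
norm of the projection under discussion.
They never depend on $N$.
The exponent conjugate to $p$ is $q$, and $1_E$ is the indicator function of $E$.

We will use the Marcinkiewicz-Zygmund inequality: if $T$ is a bounded operator on
an $L^p$ space, $1\leq p<\infty$, then
\begin{equation}\label{MZ}
\Bigl\|\Bigl(\sum_j|Tf_j|^2\Bigr)^{1/2}\Bigr\|_p
\leq\|T\|\,\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_p.
\end{equation}

\subsection{Jordan Algebras}

The following facts are in \cite[Chapters III, IV and VI]{FK}.
Let $V$ be a simple Euclidean Jordan algebra of dimension $n$ and rank
$r\geq2$, so that $n/r=1+a(r-1)/2$.
We denote its unit by $e$, its determinant by $\Delta$ and its symmetric cone by
$\Omega$, and we write $x<y$ if $y-x\in\Omega$.
The inner product is $\langle x,y\rangle=\tr(xy)$, and
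$|x|\leq\tr x\leq\sqrt r\,|x|$ for $x\in\overline\Omega$.
Let $L(x)$ be multiplication by $x$ and $Q(x)=2L(x)^2-L(x^2)$.
For $y\in\Omega$ and $\xi\in V$ we abbreviate
$$\xi_y:=Q(y^{1/2})\xi.$$
The symmetric operator $Q(y^{1/2})$ maps $\Omega$ onto itself and $e$ to $y$.
Its determinant is $\Delta(y)^{n/r}$, and $\Delta(\xi_y)=\Delta(y)\Delta(\xi)$.
If $y$ has the eigenvalues $\tau_j$, then $Q(y^{1/2})$ acts as
$\sqrt{\tau_i\tau_j}$ on the joint Peirce space $V_{ij}$ of a Jordan frame
diagonalizing $y$.

Let $H$ be the identity component of the automorphism group of $V$.
It is compact and acts transitively on the manifold $\mathcal X$ of primitive
idempotents.
Let $dc$ be the invariant probability measure on $\mathcal X$.
Each $c\in\mathcal X$ gives an orthogonal decomposition
$V=\mathbb Rc\oplus V_{1/2}(c)\oplus V_0(c)$.
Here $V_0(c)$ is a simple Jordan algebra of rank $r-1$ with unit $e-c$.
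Its determinant will be denoted by $\Delta'$, and inequalities between its
elements refer to its own cone.

Almost every $y\in\Omega$ has a simple largest eigenvalue $\tau$, and can then
be written uniquely as
\begin{equation}\label{Polar}
y=\tau c+y',\qquad c\in\mathcal X,\quad y'\in V_0(c),\quad 0<y'<\tau(e-c).
\end{equation}
We regard $\tau$, $c$ and $y'$ as functions of $y$.
The integration formula \cite[Theorem VI.2.3]{FK}, applied to $V$ and to
$V_0(c)$, gives
\begin{equation}\label{Jac}
dy=C\,\Delta'\bigl(\tau(e-c)-y'\bigr)^a\,dy'\,dc\,d\tau.
\end{equation}

Fix $c_0\in\mathcal X$ and let $W=V_{1/2}(c_0)$.
This is the tangent space of $\mathcal X$ at $c_0$ and has dimension $a(r-1)$.
Let $\mathbb S$ be its unit sphere and $|I|$ the normalized measure of
$I\subset\mathbb S$.
For $c\in\mathcal X$ put
$$t=\langle e-2c_0,c\rangle\in[-1,1].$$
The set $\{|t|=1\}$ has measure zero.
If $|t|<1$, then the $W$-component of $c$ is $\sqrt{(1-t^2)/2}\,\theta$ with
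$\theta\in\mathbb S$, and $c\mapsto(t,\theta)$ is a diffeomorphism onto
$(-1,1)\times\mathbb S$.
In particular
\begin{equation}\label{dc}
dc\sim dt\,d\theta\qquad(|t|\leq1/2).
\end{equation}
In the other direction, for $|t|<1$ the Peirce decomposition of $c_0$ with
respect to $c$ is
\begin{equation}\label{Peirce}
c_0=\frac{1-t}2\,c+w+\frac{1+t}2\,c',\qquad w^2=\frac{1-t^2}4\,(c+c'),
\end{equation}
where $w\in V_{1/2}(c)$ and $c'$ is a primitive idempotent of $V_0(c)$.

The manifold $\mathcal X$ is a compact symmetric space of rank one \cite{Hi}.
Hence, if $\dim W\geq2$, the stabilizer $H_0$ of $c_0$ in $H$ is transitive on
$\mathbb S$.
The only case with $\dim W=1$ is $r=2$, $a=1$, that is, $n=3$.
Then $\mathcal X$ is a circle on which $H$ acts by rotations.

\subsection{The Tube Realization}

Suppose $D$ is of tube type.
The Cayley transform $z\mapsto(z-ie)(z+ie)^{-1}$ maps a tube $V+i\Omega$ onto
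$D$, and in Sections \ref{SC}--\ref{SProj} we identify the two domains.
We refer to \cite[Chapters VII, IX and X]{FK} for the formulas below.
With $z=x+iy$,
\begin{equation}\label{nu}
d\nu_\alpha=C\,\Delta(y)^\alpha\,|\Delta(z+ie)|^{-2\alpha-4n/r}\,dx\,dy.
\end{equation}
Integrating in $x$, we find that the image of $\nu_\alpha$ under $z\mapsto y$ is
\begin{equation}\label{m}
dm(y)=C\,\Delta(y)^\alpha\,\Delta(e+y)^{-2\alpha-3n/r}\,dy.
\end{equation}
A function of $y$ is also regarded as a function on the tube.
The Poisson-Szeg\H o integrals of bounded functions become
\begin{equation}\label{Poisson}
v(x+iy)=(f*\mathcal P_y)(x),\qquad f\in L^\infty(V),
\end{equation}
where $\mathcal P_y(x)=C\Delta(y)^{n/r}|\Delta(x+iy)|^{-2n/r}$ is a probability
density.

\begin{lemma}\label{LDense}
The functions \eqref{Poisson} are dense in $\mathcal B^p_\alpha$.
\end{lemma}

\begin{proof}
The compact group $K$ of linear automorphisms of the bounded realization acts on
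$\mathcal B^p_\alpha$ isometrically and strongly continuously.
So the isotypic components of the elements of $\mathcal B^p_\alpha$ span a dense
subspace.
By \cite{JK} each element is the Poisson-Szeg\H o integral of a hyperfunction.
Its isotypic components are the integrals of the isotypic components of that
hyperfunction, and these are real analytic on $S$.
\end{proof}

For $k\in H$, the operator $T_kv(z)=v(k^{-1}z)$ is an isometry of $L^p_\alpha$
which preserves $\mathcal B^p_\alpha$.

\subsection{Spherical Functions}

In this subsection $D$ need not be of tube type.
A radial ($K$-invariant) function on $D$ is determined by its values at the
points $\sum_j(\tanh x_j)e_j$, where $e_1,\dots,e_r$ is a frame and $x$ lies in
the closure of
$$\mathcal C=\{x\in\mathbb R^r\,:\,x_1>\dots>x_r>0\}.$$
At such a point $h:=h(z,z)=\prod_j\cosh^{-2}x_j$.
The positive roots are $x_i\pm x_j$ $(i<j)$, $2x_j$ and $x_j$, with multiplicities
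$a$, $1$ and $2b$.
Their half sum $\rho$ has the coordinates $\rho_j=a(r-j)+b+1$.
The invariant measure $d\iota=h^{-g}dz$ has the radial density
$C\prod_\delta\sinh^{m_\delta}(\delta\cdot x)$, where $\delta$ runs over the positive
roots and $m_\delta$ is the multiplicity.
We normalize $\widetilde\Delta$ so that on radial functions
\begin{equation}\label{Radial}
\widetilde\Delta=\sum_{j}\frac{\partial^2}{\partial x_j^2}
+\sum_\delta m_\delta\coth(\delta\cdot x)\,\delta\cdot\nabla.
\end{equation}
The dot denotes the bilinear product on $\mathbb C^r$.

Let $\varphi_\lambda$ $(\lambda\in\mathbb C^r)$ be the spherical functions,
parametrized so that $\varphi_\rho=1$.
They are radial, depend holomorphically on $\lambda$, and satisfy
$\widetilde\Delta\varphi_\lambda=(\lambda\cdot\lambda-\rho\cdot\rho)\varphi_\lambda$.

\begin{lemma}\label{LHC}
Let $\operatorname{Re}\lambda\in\mathcal C$.
The function $e^{(\rho-\lambda)\cdot x}\varphi_\lambda(x)$ is bounded on $\mathcal C$
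and tends to a number $\mathbf c(\lambda)\neq0$ as
$\operatorname{dist}(x,\partial\mathcal C)\to\infty$.
Both statements are uniform for $\lambda$ in compact subsets of
$\mathcal C+i\mathbb R^r$.
\end{lemma}

This is Harish-Chandra's limit formula together with the Gindikin-Karpelevich
formula, see \cite[Chapter IV, Theorem 6.14]{He}.
The proof given there is by dominated convergence, with a majorant that does not
depend on $x$ and works for all $\lambda$ in a compact set.

\subsection{A Besicovitch Construction}

The next lemma is a form of the construction of Sawyer \cite{Sa}, see also
\cite{Wo}.
We include the short proof.

\begin{lemma}\label{LBes}
Suppose $\dim W\geq2$.
There exist nonempty open sets $U_0,U_1\subset\mathbb S$ with the following
property.
For every integer $M\geq2$ there are vectors $v_1,\dots,v_J\in W$, $J=M^M$, such that
\begin{enumerate}
\item[(i)] for $\theta\in U_0$, the union of the intervals
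$[\langle v_j,\theta\rangle-1,\langle v_j,\theta\rangle+1]$ has length at most $10J/M$;
\item[(ii)] for $\theta\in U_1$ and $j\neq l$, we have
$|\langle v_j-v_l,\theta\rangle|\geq1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take orthonormal $f_1,f_2\in W$ and put $\theta_i=\langle\theta,f_i\rangle$ and
$s=\theta_2/\theta_1$.
Let
$$U_0=\{\theta_1>1/4,\ 0<s<1\},\qquad U_1=\{\theta_1>1/4,\ s<-1\}.$$
Let the $v_j$ be the vectors $\sum_{i=0}^{M-1}d_iM^i(f_2-\tfrac iMf_1)$ with
digits $d_i\in\{0,\dots,M-1\}$, so that
$$\langle v_j,\theta\rangle=\theta_1\sum_{i=0}^{M-1}d_iM^i\Bigl(s-\frac iM\Bigr).$$
If $\theta\in U_0$, let $k$ be the integer part of $Ms$.
The terms with $i\leq k$ contribute at most
$\sum_{i\leq k}M^i(k+1-i)\leq4M^k$ in absolute value, and there are $M^{M-1-k}$
choices for the other digits.
So the union in (i) is covered by $M^{M-1-k}$ intervals of length $10M^k$.

If $\theta\in U_1$, then $|s-i/M|$ increases with $i$.
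Let $k$ be the last place where the digits of $v_j$ and $v_l$ differ.
Then
\begin{equation*}
|\langle v_j-v_l,\theta\rangle|
\geq\theta_1\Bigl|s-\frac kM\Bigr|\Bigl(M^k-\sum_{i<k}(M-1)M^i\Bigr)\geq\frac14.
\qedhere
\end{equation*}
\end{proof}

\section{Plane Waves and Their Coefficients}\label{SC}

Let $\Phi(\zeta)=\int_Ve^{-i\langle\zeta,x\rangle}\mathcal P_e(x)\,dx$ be the
Fourier transform of $\mathcal P_e$.
It is a special case of the confluent hypergeometric functions studied in \cite{Sh}.
If $A$ is a linear automorphism of $\Omega$, then
$\mathcal P_{Ae}=|\det A|^{-1}\,\mathcal P_e\circ A^{-1}$.
Hence the Fourier transform of $\mathcal P_y$ at $\xi$ is $\Phi(\xi_y)$, and the
Poisson-Szeg\H o integral of a plane wave is
$$u_\xi(x+iy)=e^{i\langle\xi,x\rangle}\,\Phi(\xi_y).$$
It is bounded and so belongs to $\mathcal B^p_\alpha$.

\begin{lemma}\label{LPhi}
We have $0<\Phi\leq1$ and $\Phi(\zeta)\lesssim e^{-|\zeta|/2}$.
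Moreover $\Phi$ is smooth on the set of invertible elements of $V$.
\end{lemma}

\begin{proof}
The function $\Delta(e-ix)^{-n/r}$ is a multiple of
$\int_\Omega e^{i\langle x,\eta\rangle-\tr\eta}\,d\eta$, and $\mathcal P_e$ is a
multiple of its squared modulus.
Therefore
$$\Phi(\zeta)=C\int_{\Omega\cap(\zeta+\Omega)}e^{-\tr\eta-\tr(\eta-\zeta)}\,d\eta>0.$$
On the domain of integration
$\tr\eta+\tr(\eta-\zeta)\geq|\eta|+|\eta-\zeta|\geq|\zeta|$.
So the integrand is at most $e^{-|\zeta|/2}e^{-(\tr\eta)/2}$, which gives the decay.
Since $\mathcal P_e$ is a probability density, $\Phi\leq1$.

The group of linear automorphisms of $\Omega$ is closed under taking adjoints, and
$\Phi(A^*\zeta)=u_\zeta(iAe)$ is a smooth function of $A$ in this group.
It remains to see that $A\mapsto A\zeta$ is a submersion when $\zeta$ is invertible.
For $w\in V$, the Lie algebra of the group contains
$L(w\zeta^{-1})+[L(w),L(\zeta^{-1})]$.
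This operator maps $\zeta$ to $w$, because $L(\zeta)$ and $L(\zeta^{-1})$ commute.
\end{proof}

Fix a constant $C_0\geq1$.
Its value depends only on $V$ and will be specified in Lemma \ref{LAdm}.
We call $y\in\Omega$ \textit{admissible} for $\xi$ if its eigenvalues are at most $1$
and $\xi_y$ belongs to the compact set
$$\mathcal K=\{\zeta\in V\,:\,|\zeta|\leq C_0,\ |\Delta(\zeta)|\geq1/C_0\}.$$
The next proposition says that the coefficient of $u_\xi$ in a Hua-harmonic
function is controlled by the values over any set of admissible points.

\begin{proposition}\label{PCoef}
For each $\xi$ whose admissible points form a set of positive measure, there is a
bounded linear functional $\Lambda_\xi$ on $\mathcal B^p_\alpha$ such that
$\Lambda_\xi u_\xi=1$, $\Lambda_{k\xi}T_k=\Lambda_\xi$ for $k\in H$, and
\begin{equation}\label{Coef}
m(E)\,|\Lambda_\xi v|\lesssim\int1_E\,|v|\,d\nu_\alpha\qquad(v\in\mathcal B^p_\alpha)
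\end{equation}
for every Borel set $E$ of points admissible for $\xi$.
The implied constant is independent of $\xi$ and $E$.
\end{proposition}

\begin{proof}
Choose $\varepsilon_0>0$ so that the closed $\varepsilon_0$-neighborhood of
$\mathcal K$ consists of invertible elements.
Take a smooth radial function $\chi$ on $V$, supported in $|\eta|\leq\varepsilon_0$,
with $\chi(0)=1$.
Let $\psi_\xi$ be the Schwartz function with $\widehat\psi_\xi(\xi+\eta)=\chi(\eta)$.
For $v$ of the form \eqref{Poisson}, define $\Lambda_\xi v=(f*\psi_\xi)(0)$.
This makes sense since $v$ determines $f$.
The two identities are immediate.

Let $y$ be admissible, and define $\psi_{\xi,y}$ by
$$\widehat\psi_{\xi,y}(\xi+\eta)=\frac{\chi(\eta)}{\Phi(\xi_y+\eta_y)}.$$
The operator $\eta\mapsto\eta_y$ has norm at most $1$.
So by Lemma \ref{LPhi} the right-hand sides form a bounded subset of
$C_c^\infty(V)$ as $\xi$ and $y$ vary.
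Therefore $|\psi_{\xi,y}(x)|\lesssim(1+|x|)^{-2r\alpha-4n}$ uniformly.
Since $\psi_\xi=\mathcal P_y*\psi_{\xi,y}$, we obtain
$$|\Lambda_\xi v|=\Bigl|\int_Vv(x+iy)\,\psi_{\xi,y}(-x)\,dx\Bigr|
\lesssim\int_V\frac{|v(x+iy)|}{(1+|x|)^{2r\alpha+4n}}\,dx.$$
By \eqref{nu} and \eqref{m}, for $y\leq e$ the density of $\nu_\alpha$ with respect
to $dx\,dm(y)$ is bounded below by a multiple of $(1+|x|)^{-2r\alpha-4n}$.
Integration over $E$ gives \eqref{Coef} for functions of the form \eqref{Poisson}.
Thus $\Lambda_\xi$ is bounded in the norm of $L^p_\alpha$, and everything extends to
$\mathcal B^p_\alpha$ by Lemma \ref{LDense}.
\end{proof}

\section{Weighted Integrals of Plane Waves}\label{SW}

In this section and the next, $N\geq4$ and $\xi=N(e-2c_0)$.
We ignore the null set of $y\in\Omega$ for which \eqref{Polar} fails or $|t|=1$.
For the other $y$, take $c'$ from \eqref{Peirce}, let $e''=e-c-c'$, and put
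$$s_1=\langle y,c'\rangle,\qquad s_2=\langle y,e''\rangle.$$
Then $s_1\leq\tau$ and $\tr y'=s_1+s_2$.
When $r=2$, both $e''$ and $s_2$ vanish.

\begin{lemma}\label{LSize}
We have $\langle\xi_y,c\rangle=N\tau t$, and the $V_{1/2}(c)$-component of $\xi_y$
has squared norm $2N^2(1-t^2)\tau s_1$.
Moreover
\begin{equation}\label{Size}
|\xi_y|\sim N\bigl(\tau|t|+\sqrt{\tau s_1}+s_2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Peirce}, $e-2c_0=tc-2w+(e''-tc')$.
The operator $Q(y^{1/2})$ preserves the three Peirce spaces of $c$ and multiplies
$c$ by $\tau$.
On $V_{1/2}(c)$ its square is $2\tau L(y')$, so
$$|w_y|^2=2\tau\langle y',w^2\rangle=\tfrac12(1-t^2)\tau s_1.$$
This proves the first two statements.
The elements $Q(y^{1/2})e''$ and $Q(y^{1/2})c'$ lie in $\overline\Omega$ and have
traces $s_2$ and $s_1$.
Hence the norm of the $V_0(c)$-component of $\xi_y$ lies between
$N(s_2/\sqrt r-|t|s_1)$ and $N(s_2+|t|s_1)$.
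Now \eqref{Size} follows from $|t|s_1\leq\tau|t|$ and
$\tau s_1\leq(1-t^2)\tau s_1+\tau^2t^2$.
\end{proof}

With $\kappa$ as in Theorem \ref{TIntegral}, set
$$\omega=N^{-r\kappa-1},\qquad\gamma=\frac{ar}2-1,\qquad
d\ell(\tau)=\tau^{\gamma-1}(1+\tau)^{-2\alpha-3n/r}\,d\tau.$$
Since $2\alpha+3n/r>1+3a(r-1)/2>\gamma$, the measure $\ell$ is finite on $(1,\infty)$.
If $n>3$, then $\gamma>0$ and $\ell$ is finite on all of $(0,\infty)$.
If $n=3$, then $\gamma=0$.

\begin{lemma}\label{LUpper}
Let $A\geq1$, and let $Z\subset(0,\infty)\times\mathcal X$ and $B\subset(0,\infty)$
be Borel sets.
With constants independent of $A$, $Z$ and $B$,
\begin{enumerate}
\item[(i)] $\displaystyle m\bigl\{(\tau,c)\in Z,\ N(\sqrt{\tau s_1}+s_2)\leq A\bigr\}
\lesssim A^{r\kappa}N\omega\iint_Z\tau\,d\ell(\tau)\,dc$;
\item[(ii)] $m\{\tau\in B,\ |\xi_y|\leq A\}\lesssim A^{r\kappa+1}\,\omega\,\ell(B)$;
\item[(iii)] $\displaystyle\int_{\{\tau\in B,\ |\xi_y|>A\}}\Phi(\xi_y)^p\,dm
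\lesssim e^{-A/4}\,\omega\,\ell(B)$.
\end{enumerate}
In particular, $\int_{\{\tau\in B\}}\Phi(\xi_y)^p\,dm\lesssim\omega\,\ell(B)$.
\end{lemma}

\begin{proof}
By \eqref{Jac} and \eqref{m},
\begin{equation}\label{Density}
dm\lesssim\tau^{\alpha+a(r-1)}(1+\tau)^{-2\alpha-3n/r}\,\Delta'(y')^\alpha\,dy'\,dc\,d\tau.
\end{equation}
Fix $\tau$ and $c$, and consider the element
$$y_A=\frac{A^2}{N^2\tau}\,c'+\frac AN\,e''$$
of $V_0(c)$, for which $\Delta'(y_A)=A^r/(N^r\tau)$.
Substitute $y'=Q(y_A^{1/2})y''$.
Because $\dim V_0(c)/(r-1)=1+a(r-2)/2$, this multiplies the measure
$\Delta'(y')^\alpha dy'$ by $\Delta'(y_A)^\kappa$.
The condition in (i) implies $\tr y''\leq2$, and $\Delta'(y'')^\alpha$ is integrable over
that part of the cone since $\alpha>-1$.
So the integral in $y'$ is $\lesssim A^{r\kappa}N^{-r\kappa}\tau^{-\kappa}$.
As $\alpha+a(r-1)-\kappa=\gamma$, we obtain (i).

If $|\xi_y|\leq A$, then $|t|\leq A/(N\tau)$.
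By \eqref{dc}, this confines $c$ to a set of measure $\lesssim A/(N\tau)$.
So (ii) follows from (i) and \eqref{Size}.
For (iii), apply (ii) and Lemma \ref{LPhi} on each of the sets
$2^jA<|\xi_y|\leq2^{j+1}A$ and sum over $j\geq0$.
The last statement is the sum of (ii) and (iii) with $A=1$.
\end{proof}

We next show that these bounds are attained on admissible points.
Let $y_1$ be the element $y_A$ of the last proof with $A=1$, and define
$$E_0=\bigl\{\tau c+y'\,:\,2/N\leq\tau\leq1,\quad N\tau|t|\leq1,\quad
\tfrac12y_1<y'<y_1\bigr\}.$$

\begin{lemma}\label{LAdm}
If $C_0$ is large enough, depending only on $V$, then every point of $E_0$ is admissible
for $\xi$.
For Borel sets $B\subset[2/N,1]$ and $I\subset\mathbb S$,
\begin{equation}\label{Lower}
m\{y\in E_0\,:\,\tau\in B,\ \theta\in I\}\sim\omega\,|I|\int_B\tau^{\gamma-1}\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
On $E_0$ we have $|t|\leq1/2$ and $y_1\leq N^{-1}(e-c)\leq\tfrac\tau2(e-c)$.
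So $\tau$ is indeed the largest eigenvalue of $y=\tau c+y'$.
Also $s_1\leq1/(N^2\tau)$ and $s_2\leq r/N$, so $|\xi_y|\lesssim1$ by \eqref{Size}.
Finally, $|\Delta(\xi_y)|=N^r\tau\Delta'(y')$ lies between $2^{1-r}$ and $1$.
This proves admissibility.

Since $y'\leq\tfrac\tau2(e-c)$ and $\tau\leq1$, the two sides of \eqref{Density} are
comparable on $E_0$.
The same substitution as before shows that the integral of $\Delta'(y')^\alpha$ over
$\tfrac12y_1<y'<y_1$ is a constant multiple of $N^{-r\kappa}\tau^{-\kappa}$.
By \eqref{dc}, the integral in $c$ contributes a factor comparable to $|I|/(N\tau)$.
This gives \eqref{Lower}.
\end{proof}

When $n=3$ we have $\omega=N^{-2\alpha-3}$, and scaling in \eqref{m} gives
\begin{equation}\label{Small}
m\{\tau\leq1/N\}\lesssim\omega\qquad(n=3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{TIntegral}]
We have $\|u_\xi\|_{p,\alpha}^p=\int_\Omega\Phi(\xi_y)^p\,dm$.
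The upper estimate follows from Lemma \ref{LUpper} with $B=(0,\infty)$ if $n>3$, and
with $B=(1/N,\infty)$ together with \eqref{Small} if $n=3$.
For the lower estimate, $\Phi(\xi_y)\gtrsim1$ on $E_0$ by Lemmas \ref{LPhi} and
\ref{LAdm}, while by \eqref{Lower}
\begin{equation}\label{mE0}
m(E_0)\sim\begin{cases}
\omega,&\text{if $n>3$};\\
\omega\log N,&\text{if $n=3$}.
\end{cases}
\end{equation}
This proves the theorem.
\end{proof}

\section{Projections onto Hua-Harmonic Bergman Spaces}\label{SProj}

Suppose that $\Pi$ is a bounded projection of $L^p_\alpha$ onto $\mathcal B^p_\alpha$.
Following Rudin \cite{Ru}, we replace $\Pi$ by $\int_HT_k^{-1}\Pi T_k\,dk$ and
assume that it commutes with every $T_k$.
For a Borel set $F\subset\Omega$, define
$$\mu_\xi(F)=\Lambda_\xi\,\Pi(1_Fu_\xi),$$
and define $\mu_{k\xi}$ for $k\in H$ in the same way.
Since $p<\infty$, this is a complex measure on $\Omega$.
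By Proposition \ref{PCoef} and $T_ku_\xi=u_{k\xi}$,
\begin{equation}\label{Equiv}
\mu_\xi(\Omega)=1,\qquad\mu_{k\xi}(kF)=\mu_\xi(F).
\end{equation}
Also \eqref{Coef} with $E=E_0$ and H\"older's inequality give
\begin{equation}\label{Tail}
|\mu_\xi(F)|^p\lesssim\frac1{m(E_0)}\int_F\Phi(\xi_y)^p\,dm.
\end{equation}
Thus $\mu_\xi$ lives where $u_\xi$ does.
On the other hand, rotations force $\mu_\xi$ to be small.

\begin{proposition}\label{PKey}
Let $E\subset E_0$ and $F\subset\Omega$ be Borel sets with $m(E)>0$, and let
$k_1,\dots,k_J\in H$.
With constants independent of $E$, $F$, $J$ and the $k_j$, the following hold.
\begin{enumerate}
\item[(i)] If $p>2$ and the sets $k_jF$ are pairwise disjoint, then
$$|\mu_\xi(F)|\lesssim\biggl(\frac{m(F)}{m(E)}\biggr)^{1/p}
\biggl(\frac{m\bigl(\bigcup_jk_jE\bigr)}{J\,m(E)}\biggr)^{\frac12-\frac1p}.$$
\item[(ii)] If $p<2$ and the sets $k_jE$ are pairwise disjoint, then
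$$|\mu_\xi(F)|\lesssim\biggl(\frac{m(F)}{m(E)}\biggr)^{1/2}
\biggl(\frac{m\bigl(\bigcup_jk_jF\bigr)}{J\,m(E)}\biggr)^{\frac1p-\frac12}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $f_j=\Pi(1_{k_jF}u_{k_j\xi})$, so that $\Lambda_{k_j\xi}f_j=\mu_\xi(F)$ by
\eqref{Equiv}.
The points of $k_jE$ are admissible for $k_j\xi$.
We apply \eqref{Coef} to each $f_j$ and sum.
Then we use the Cauchy-Schwarz and H\"older inequalities, \eqref{MZ}, and
$|u_{k_j\xi}|\leq1$.
This yields
\begin{align*}
J\,m(E)\,|\mu_\xi(F)|&\lesssim\int\sum_j1_{k_jE}\,|f_j|\,d\nu_\alpha\\
&\lesssim\Bigl\|\Bigl(\sum_j1_{k_jE}\Bigr)^{1/2}\Bigr\|_{L^q(m)}
\Bigl\|\Bigl(\sum_j1_{k_jF}\Bigr)^{1/2}\Bigr\|_{L^p(m)}.
\end{align*}
In case (i) the second factor equals $(Jm(F))^{1/p}$.
Since $q<2$, H\"older's inequality bounds the first factor by
$(Jm(E))^{1/2}\,m(\bigcup_jk_jE)^{1/q-1/2}$.
In case (ii) the first factor equals $(Jm(E))^{1/q}$, also when $q=\infty$, and the
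second is at most $(Jm(F))^{1/2}\,m(\bigcup_jk_jF)^{1/p-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
For $p=2$ we can take $P_\alpha$.
Next, if $P_\beta$ is bounded on $L^p_\alpha$, then its continuous extension takes values
in $\mathcal B^p_\alpha$ and fixes all bounded Hua-harmonic functions.
By Lemma \ref{LDense} it is a projection onto $\mathcal B^p_\alpha$.
So it suffices to assume that $p\neq2$ and that $\Pi$ exists, and to reach a
contradiction.

Case (i). Suppose $n>3$.
For $A\geq\max\{2,C_0\}$, let
$$F_0=\{y\in\Omega\,:\,1/A\leq\tau\leq A,\ |\xi_y|\leq A\}.$$
By \eqref{Tail}, \eqref{mE0} and Lemma \ref{LUpper},
$$|\mu_\xi(\Omega\setminus F_0)|^p\lesssim\ell\bigl((0,\infty)\setminus[1/A,A]\bigr)+e^{-A/4}.$$
Since $\ell$ is finite, we can fix $A$ so that $|\mu_\xi(F_0)|\geq1/2$ for all $N$.
In the rest of this case constants may depend on $A$.
By Lemma \ref{LSize},
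\begin{equation}\label{OnF}
N|t|\leq A^2,\qquad\tr y'\lesssim1/N\qquad(y\in F_0).
\end{equation}

For $I\subset\mathbb S$, define the sectors
$$F(I)=\{y\in F_0\,:\,\theta\in I\},\qquad
E(I)=\{y\in E_0\,:\,\tau\geq1/2,\ \theta\in I\}.$$
Then $E(I)\subset F(I)$, and Lemmas \ref{LUpper} and \ref{LAdm} give
$m(F(I))\lesssim\omega$ and $m(E(I))\sim\omega|I|$.
If $k\in H_0$, then $k\xi=\xi$ and $kF(I)=F(kI)$.
So by \eqref{Equiv} the complex measure $I\mapsto\mu_\xi(F(I))$ on $\mathbb S$ is invariant
under the transitive group $H_0$.
Hence it is a multiple of surface measure, and
\begin{equation}\label{Sector}
|\mu_\xi(F(I))|\geq|I|/2.
\end{equation}

Fix compact sets $I_0\subset U_0$ and $I_1\subset U_1$ of positive measure, where $U_0$ and
$U_1$ are as in Lemma \ref{LBes}.
Given $M\geq2$, take the vectors $v_1,\dots,v_J$ of that lemma.
Put $R=A^2+1$ and $w_j=5\sqrt2\,Rv_j$.
Since $W$ is the tangent space of $\mathcal X$ at $c_0$, there are elements $X_j$ of the Lie
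algebra of $H$ with $X_jc_0=w_j$.
Let $k_j=\exp(X_j/N)$.
We claim that, for all $N$ larger than a number depending on $M$,
\begin{equation}\label{Claim}
\text{the sets $k_jF(I_1)$ are pairwise disjoint,}\qquad
m\Bigl(\bigcup_jk_jF(I_0)\Bigr)\lesssim\frac{J\omega}M,
\end{equation}
with a constant independent of $M$.

In proving this, $O$ terms may depend on $M$, but constants implied by $\lesssim$ may not.
We have
\begin{equation}\label{Rot}
k_j\xi=\xi-2w_j+O(1/N).
\end{equation}
Let $y\in k_jF(I_i)$, where $i=0$ or $i=1$.
The quantities $\tau$ and $\tr y'$ are invariant under $H$, so $1/A\leq\tau\leq A$ and
$\tr y'\lesssim1/N$.
Also $|(k_j\xi)_y|\leq A$, and therefore $|\langle k_j\xi,c\rangle|\leq A^2$.
By \eqref{Rot},
$$\langle k_j\xi,c\rangle=Nt-2\langle w_j,c\rangle+O(1/N).$$
It follows that $t=O(1/N)$, and then
$2\langle w_j,c\rangle=\sqrt2\,\langle w_j,\theta\rangle+O(1/N^2)$.
Moreover the idempotent $k_j^{-1}c$ has its angular coordinate in $I_i$, satisfies
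\eqref{OnF}, and is within $O(1/N)$ of $c$.
Thus for large $N$,
\begin{equation}\label{Tube}
|t|\leq1/2,\qquad\theta\in U_i,\qquad\bigl|Nt-10R\,\langle v_j,\theta\rangle\bigr|\leq R.
\end{equation}

For $i=1$, Lemma \ref{LBes} (ii) shows that the numbers $10R\langle v_j,\theta\rangle$ are more
than $2R$ apart.
So \eqref{Tube} cannot hold for two values of $j$, and the first part of \eqref{Claim} follows.

For $i=0$, Lemma \ref{LBes} (i) and \eqref{dc} show that the idempotents $c$ satisfying
\eqref{Tube} for some $j$ form a set of measure $\lesssim J/(MN)$.
It remains to control $y'$.
On the orthogonal complement of $c$, the operator $Q(y^{1/2})$ has norm at most
$(\tau\tr y')^{1/2}\lesssim N^{-1/2}$.
So by \eqref{Rot} the $V_{1/2}(c)$-components of $\xi_y$ and $(k_j\xi)_y$ differ by
$O(N^{-1/2})$.
For large $N$ the former therefore has norm at most $A+1$, and Lemma \ref{LSize} gives
$N\sqrt{\tau s_1}\leq A+1$.
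Also $Ns_2\leq N\tr y'\lesssim1$.
Lemma \ref{LUpper} (i) now bounds the measure of the union by a constant times
$N\omega\cdot J/(MN)$.
This proves \eqref{Claim}.

If $p>2$, we apply Proposition \ref{PKey} (i) with $E=E(I_0)$ and $F=F(I_1)$.
If $p<2$, we apply Proposition \ref{PKey} (ii) with $E=E(I_1)$ and $F=F(I_0)$.
Since $E(I_i)\subset F(I_i)$, in both cases \eqref{Sector} and \eqref{Claim} give
$$1\lesssim M^{-|1/2-1/p|}.$$
This is false for large $M$.

Case (ii). Suppose $n=3$.
Now $s_2=0$, and $\tau s_1=\Delta(y)$ is invariant under $H$.
Since $\gamma=0$, Lemma \ref{LUpper} (i) gives, for $A\geq1$ and $T>0$,
\begin{equation}\label{Bush}
m\{\tau\leq T,\ N^2\Delta(y)\leq A^2\}\lesssim A^{2\kappa}N\omega\,T.
\end{equation}
The set on the left is invariant under $H$.
For $0<\delta<1/6$ and $A\geq1$, let
$$F=\{y\in\Omega\,:\,N^{-1+3\delta}\leq\tau\leq N^{-3\delta},\ |\xi_y|\leq A\}.$$
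By \eqref{Tail}, \eqref{mE0}, \eqref{Small} and Lemma \ref{LUpper},
$$|\mu_\xi(\Omega\setminus F)|^p\lesssim\frac1{\log N}+\delta+e^{-A/4}.$$
We fix $\delta$ and $A$ so that $|\mu_\xi(F)|\geq1/2$ for all large $N$, and let constants
depend on them.
Then $m(F)\lesssim\omega\log N$, and $N^2\Delta(y)\lesssim1$ on $F$ by \eqref{Size}.

On the circle $\mathcal X$ we have $t=\cos\phi$ for an angular coordinate $\phi$.
Given $J$, let $k_j\in H$ rotate $\mathcal X$ by the angle $\pi j/J$, $1\leq j\leq J$.
If $|t|<1/J$ on a subset of $\Omega$, then its images under the $k_j$ are pairwise disjoint.

If $p>2$, let $J$ be the integer part of $N^{2\delta}$ and
$E=\{y\in E_0:\tau\leq N^{-1+\delta}\}$.
On $F$ we have $|t|\leq AN^{-3\delta}$, so the $k_jF$ are disjoint for large $N$.
By \eqref{Bush}, $m(\bigcup_jk_jE)\lesssim\omega N^\delta$.

If $p<2$, let $J$ be the integer part of $N^{1-2\delta}$ and
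$E=\{y\in E_0:\tau\geq N^{-\delta}\}$.
On $E$ we have $|t|\leq N^{-1+\delta}$, so the $k_jE$ are disjoint.
By \eqref{Bush}, $m(\bigcup_jk_jF)\lesssim\omega N^{1-3\delta}$.

In both situations $m(E)\sim\omega\log N$ for large $N$, by \eqref{Lower}.
Proposition \ref{PKey} then gives $1\lesssim N^{-\delta|1/2-1/p|}$, which is false for large $N$.
The proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CDual}]
The case $p=2$ is clear.
If the pairing identifies the dual of $\mathcal B^p_\alpha$ with $\mathcal B^q_\alpha$, then
$L^q_\alpha$ is the direct sum of the closed subspace $\mathcal B^q_\alpha$ and the annihilator
of $\mathcal B^p_\alpha$.
So there is a bounded projection onto $\mathcal B^q_\alpha$, and $q=2$ by Theorem \ref{Tmain}.
\end{proof}

\begin{remark}
The definitions extend to reducible domains of tube type, with product kernels and
weights.
If $\Pi$ is a bounded projection for $D_1\times D_2$, then
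$f\mapsto\int_{D_2}\Pi(f\otimes1)(\cdot,z_2)\,d\nu_\alpha(z_2)$ is one for $D_1$.
On the polydisc, tensor powers of the harmonic Bergman projections of the disc give bounded
projections for all $1\leq p<\infty$.
Thus, for $p\neq2$, a bounded symmetric domain of tube type admits a bounded projection onto
$\mathcal B^p_\alpha$ if and only if it is a polydisc.
\end{remark}

\section{Bergman Projection for the Laplace-Beltrami Operator}\label{SLB}

We now return to the bounded realization and allow $D$ to be of any type.
We write $\one=(1,\dots,1)\in\mathbb R^r$.
The idea is to find harmonic functions which, after multiplication by the weight, are close to
eigenfunctions of $\widetilde\Delta$ with a nonzero eigenvalue.
Such functions are almost orthogonal to all harmonic functions.

\begin{proof}[Proof of Theorem \ref{TLB}]
Suppose $P=\widetilde P_\beta$ is bounded on $L^p_\alpha$ with $p\neq2$.
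It is also bounded on $L^2_\beta$.
By interpolation with change of measure \cite{SW}, we may assume that $(p,\alpha)$ is as close
to $(2,\beta)$ as we wish, still with $p\neq2$.
Then $p>1$, and the number $\alpha'$ defined by $\alpha/p+\alpha'/q=\beta$ is greater than $-1$.
The spaces $L^p_\alpha$ and $L^q_{\alpha'}$ are dual under the inner product of $L^2_\beta$, and $P$
is self-adjoint.
So $P$ is bounded on both spaces, and after interchanging them we may assume $p>2$.
We denote the continuous extensions again by $P$.

Set
$$\eta=\frac2p\bigl((\alpha+g)\one-\rho\bigr),\qquad\text{so that}\qquad
\eta_j=\frac2p\bigl(\alpha+1+a(j-1)\bigr)>0.$$
For a radial function $f$,
\begin{equation}\label{RadNorm}
\|f\|_{p,\alpha}^p=\int_{\mathcal C}|f(x)e^{-\eta\cdot x}|^p\,\vartheta(x)\,dx,
\end{equation}
where $\vartheta$ is bounded and tends to a positive constant as
$\operatorname{dist}(x,\partial\mathcal C)\to\infty$.
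Since $p>2$, for $0\leq s\leq1$ the vector
$$\rho+s\eta=\Bigl(1-\frac{2s}p\Bigr)\rho+\frac{2s}p(\alpha+g)\one$$
lies in $\mathcal C$.
As $r\geq2$, it is not parallel to $\one$.
Let $\zeta_s$ be the component of $\one$ orthogonal to $\rho+s\eta$, rescaled by a nonnegative factor
so that $|\zeta_s|^2=|\rho+s\eta|^2-|\rho|^2$.
Put $\lambda_s=\rho+s\eta+i\zeta_s$.
Then $\lambda_s$ is continuous on $[0,1]$ and real analytic on $(0,1]$, and
\begin{equation}\label{Quadric}
\lambda_s\cdot\lambda_s=\rho\cdot\rho,\qquad\zeta_1\cdot\one>0.
\end{equation}
In particular $f_s:=\varphi_{\lambda_s}$ is annihilated by $\widetilde\Delta$.
By Lemma \ref{LHC}, $|f_s(x)|\lesssim e^{s\eta\cdot x}$, so $f_s\in\mathcal A^p_\alpha$ for $s<1$.

We first check that $Pf_s=f_s$ for $0<s<1$.
This holds for small $s$, because then $f_s\in\mathcal A^2_\beta$.
Near each $\lambda_s$ with $s<1$, the map $\lambda\mapsto\varphi_\lambda$ into $L^p_\alpha$ is locally
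bounded by Lemma \ref{LHC}, and hence holomorphic.
So $s\mapsto Pf_s-f_s$ is real analytic on $(0,1)$ and vanishes identically.
Consequently
$$\int_Df_s\overline f\,d\nu_\beta=\int_Df_s\overline{Pf}\,d\nu_\beta\qquad(f\in L^q_{\alpha'}),$$
and by duality
\begin{equation}\label{Norming}
\|f_s\|_{p,\alpha}\lesssim\sup\Bigl\{\Bigl|\int_Df_sv\,d\nu_\beta\Bigr|\,:\,
v\in\mathcal A^q_{\alpha'},\ \|v\|_{q,\alpha'}\leq1\Bigr\}.
\end{equation}

Now let $\varepsilon=1-s\to0$, and write
$$f_s(x)=e^{(\eta+i\zeta_s)\cdot x}\,\psi_s(\varepsilon x).$$
By Lemma \ref{LHC}, $\psi_s$ converges pointwise on $\mathcal C$ to
$\psi_1(x):=\mathbf c(\lambda_1)e^{-\eta\cdot x}$ and is dominated by a multiple of $e^{-\eta\cdot x}$.
So \eqref{RadNorm} gives $\|f_s\|_{p,\alpha}\sim\varepsilon^{-r/p}$ for small $\varepsilon$.
Take $\psi\in C_c^\infty(\mathcal C)$ and consider the radial function
$$F_s(x)=e^{(\eta+i\zeta_s)\cdot x}\,\psi(\varepsilon x).$$
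Again by \eqref{RadNorm},
\begin{equation}\label{Approx}
\limsup_{s\to1}\,\varepsilon^{r/p}\,\|f_s-F_s\|_{p,\alpha}\lesssim\|\psi_1-\psi\|_{L^p(\mathcal C)}.
\end{equation}

The function $F_sh^{\beta+g}$ is smooth and compactly supported in $D$.
On its support the distance to $\partial\mathcal C$ is at least a constant times $1/\varepsilon$.
There, up to errors that are exponentially small in $1/\varepsilon$, the operator \eqref{Radial} is
$\sum_j\partial^2/\partial x_j^2+2\rho\cdot\nabla$.
In the same sense the first and second derivatives of $\log h$ are those of $-2\,\one\cdot x$.
Each derivative falling on $\psi(\varepsilon x)$ produces a factor $\varepsilon$, and
$\zeta_s=\zeta_1+O(\varepsilon)$.
Therefore
$$\widetilde\Delta\bigl(F_sh^{\beta+g}\bigr)=(\varkappa F_s+R_s)\,h^{\beta+g},$$
where $|R_s(x)|\leq C_\psi\,\varepsilon\,e^{\eta\cdot x}\,1_{\operatorname{supp}\psi}(\varepsilon x)$ and
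$$\varkappa=\bigl(\lambda_1-2(\beta+g)\one\bigr)\cdot\bigl(\lambda_1-2(\beta+g)\one\bigr)-\rho\cdot\rho.$$
By \eqref{Quadric}, $\operatorname{Im}\varkappa=-4(\beta+g)\,\zeta_1\cdot\one\neq0$.

Let $v$ be as in \eqref{Norming}.
Since $\widetilde\Delta v=0$, Green's formula gives
$\int_D\widetilde\Delta(F_sh^{\beta+g})\,v\,d\iota=0$.
As $h^{\beta+g}d\iota$ is a multiple of $d\nu_\beta$, we obtain
$$|\varkappa|\,\Bigl|\int_DF_sv\,d\nu_\beta\Bigr|=\Bigl|\int_DR_sv\,d\nu_\beta\Bigr|
\lesssim\|R_s\|_{p,\alpha}\leq C_\psi\,\varepsilon^{1-r/p}.$$
We insert this and \eqref{Approx} into \eqref{Norming}, multiply by $\varepsilon^{r/p}$ and let
$\varepsilon\to0$.
The result is $1\lesssim\|\psi_1-\psi\|_{L^p(\mathcal C)}$, with a constant independent of $\psi$.
This contradicts the density of $C_c^\infty(\mathcal C)$ in $L^p(\mathcal C)$.
\end{proof}

\end{document}
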